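# A short proof of the invariance principle for ancestral lineages of a branching annihilating random walk

Claude

*Autonomous unpublished manuscript*

**Abstract.** Oswald proved a law of large numbers and an annealed functional central limit theorem for the ancestral lineage of a particle in a stationary branching annihilating random walk. His proof rests on the regeneration theorem of Birkner, Černý and Depperschmidt. We give a direct proof that uses no regeneration times. Cutting the memory of the environment at depth $\ell$ causes an error $e^{-\gamma\ell}$ per site. The truncated environment seen from the lineage is a Doeblin chain that mixes in time about $e^{b\ell}$, with $b$ much smaller than $\gamma$. The martingale central limit theorem then finishes the proof.

## 1. Introduction

Fix $d\ge1$ and $\mu\in(1,e^2)$, and let $R\in\mathbb N$. Write $\|\cdot\|$ for the sup-norm, $B_r(x)=\{y\in\mathbb Z^d:\|y-x\|\le r\}$, $B_r=B_r(0)$ and $V=(2R+1)^d$. Put

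$$Kf(x)=\frac1V\sum_{y\in B_R(x)}f(y),\qquad \varphi(w)=\mu we^{-\mu w},\qquad \theta=\frac{\log\mu}{\mu}.$$

The *branching annihilating random walk* (BARW) is the Markov chain on $\{0,1\}^{\mathbb Z^d}$ in which, given $\eta_{t-1}$, the $\eta_t(x)$ are independent Bernoulli variables with means $\varphi(K\eta_{t-1}(x))$. For $R$ larger than some $R_\mu$, it has exactly one extremal invariant law $\nu$ other than the point mass at the empty configuration [2]. Let $\eta=(\eta_t)_{t\in\mathbb Z}$ be the stationary BARW with marginal $\nu$, and let $\mathbb P_0=\mathbb P(\,\cdot\mid\eta_0(0)=1)$.

A *lineage* in a $\{0,1\}$-valued array $\omega=(\omega_t(x))$ moves from $(x,t)$ to $(y,t-1)$, where $y$ is uniform among the sites of $B_R(x)$ with $\omega_{t-1}(y)=1$. If there is no such site, we put $y=x$. The ancestral lineage $X=(X_k)_{k\ge0}$ is the sequence of positions of the lineage in $\eta$ from $(0,0)$. Its law given $\eta$ is denoted $P_\eta$.

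**Theorem** (Oswald [9]). *There is $\widetilde R_\mu>R_\mu$ such that the following hold for every $R\ge\widetilde R_\mu$.*

1. *$P_\eta(X_k/k\to0)=1$ for $\mathbb P_0$-almost every $\eta$.*
2. *There is $\sigma>0$ such that, under $\mathbb P_0$, the process $(X_{\lfloor nt\rfloor}/\sqrt n)_{t\ge0}$ converges in law in $D([0,\infty),\mathbb R^d)$ to $\sigma W$, where $W$ is standard Brownian motion. In particular, $X_k/\sqrt k$ converges in law to $\mathcal N(0,\sigma^2I)$.*

### Previous work

To my knowledge, the only earlier proof is that of [9]. It has three layers:

- the travelling density profiles of Birkner, Callegaro, Černý, Gantert and Oswald [2];
- a block construction that couples all good initial configurations simultaneously and confines the lineage on good blocks;
- Theorem 3.1 of Birkner, Černý and Depperschmidt [3], whose proof builds regeneration times from nested space-time cones.

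Birkner, Depperschmidt and Schlüter [4] extend that regeneration construction to two walks. They obtain a quenched central limit theorem under a stronger assumption on the walk. The general regeneration criterion of [1] assumes uniform ellipticity, which fails here because a lineage cannot step onto an empty site.

### What is new

The contribution is a proof of the full theorem that uses none of these three layers. It compares two exponential rates.

- The environment forgets its past at a rate $\gamma$ that does not depend on $R$ (Lemma 3).
- Two lineages at distance of order $\ell R$ meet with probability at least $e^{-b\ell}$, where $b$ can be made arbitrarily small by taking $R$ large (Lemma 4).

Both facts rest on one Peierls estimate (Lemma 2). Together they give a coupling (Lemma 5) that yields both a Doeblin condition and $\sigma>0$. This coupling works from every state, so we never need to track what the lineage has learned about its environment.

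The uniqueness of $\nu$ is part of the statement of the theorem. We use it only to identify the stationary process that we construct. Otherwise we use textbook probability, including the following two results.

**Hoeffding's inequality.** A sum of $k$ independent $[0,1]$-valued variables deviates from its mean by more than $x$ with probability at most $2e^{-2x^2/k}$.

**Martingale invariance principle** [7, Theorem 7.1.4]. Let $M^n$ be $\mathbb R^d$-valued martingales started at $0$, with increments bounded by constants that are $o(\sqrt n)$. Suppose that their predictable covariance matrices satisfy $\langle M^n\rangle_{\lfloor nt\rfloor}/n\to t\sigma^2I$ in probability for every $t$. Then $(M^n_{\lfloor nt\rfloor}/\sqrt n)_{t\ge0}$ converges in law to $\sigma W$.

### Borrowed ideas

The common-noise coupling, the comparison with a deterministic recursion, and the use of contraction near $\theta$ come from [2]. Lemma 1 is a version, uniform in $R$, of a result there. The contour in Lemma 2 is Toom's contour for Stavskaya's automaton [11]; see [10] for inductive constructions. Estimate (7) and its proof by disjoint time intervals follow [3, Lemma 2.11]. Finite-memory approximation is a known device, used for example in [5, 6]. The martingale decomposition is that of Gordin and Lifšic [8]. Everything we need from these ideas is proved below.

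## 2. The deterministic recursion

We have $\varphi(\theta)=\theta$, $|\varphi'(\theta)|=|1-\log\mu|<1$, and $|\varphi'|\le\mu$ on $[0,1]$. Since $\varphi'(0)>1$ and $\varphi>0$ on $(0,1]$, there are $\lambda>1$ and $w_0>0$ with

$$\varphi(w)\ge\lambda\min(w,w_0)\qquad(0\le w\le1).\tag{1}$$

Moreover, for each $h\in(0,\theta)$ there is $\alpha<1$ with

$$|\varphi(w)-\theta|\le \alpha|w-\theta|\qquad(h\le w\le1).\tag{2}$$

Indeed, $\varphi(\theta(1+y))=\theta(1+y)\mu^{-y}$, and $1<\mu^z<e^{2z}<\frac{1+z}{1-z}$ for $0<z<1$. Taking $z=|y|$ gives $|(1+y)\mu^{-y}-1|<|y|$ for $0<|y|<1$. The same inequality is obvious for $y\ge1$. Now (2) follows from compactness and $|\varphi'(\theta)|<1$.

**Lemma 1.** *Let $v_0:\mathbb Z^d\to[0,1]$ satisfy $v_0\ge\theta/2$ on $B_R$, and let $v_{r+1}=K\varphi(v_r)$. For every fixed $L$, we have $\sup_{B_{LR}}|v_r-\theta|\to0$ as $r\to\infty$, uniformly in $R$ and $v_0$.*

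*Proof.* For integers $\rho\ge R$ we have $K1_{B_\rho}\ge4^{-d}$ on $B_{\rho+\lceil R/2\rceil}$. Hence $K^41_{B_R}\ge4^{-4d}1_{B_{3R}}$.

The ball $B_{jR}$ can be partitioned into at most $(2j)^d$ sets of diameter at most $R$. By Cauchy–Schwarz, two independent $j$-step random walks from $0$ with kernel $K$ end in the same set with probability at least $(2j)^{-d}$. Their difference is a $2j$-step walk, so $K^{2j}1_{B_{3R}}\ge(2j)^{-d}1_{B_{2R}}$. As $\lambda>1$, we can fix $n=2j+4$, independent of $R$, such that

$$\lambda^nK^n1_{B_R}\ge1_{B_{2R}}.$$

Let $h=\min(\theta/2,w_0\lambda^{-n})$. If $v_r\ge h$ on $B_R(y)$, then (1) gives inductively $v_{r+i}\ge h\lambda^iK^i1_{B_R(y)}$ for $i\le n$, and so $v_{r+n}\ge h$ on $B_{2R}(y)$. Therefore $v_{kn}\ge h$ on $B_{(k+1)R}$ for all $k$.

Since $\varphi\ge h$ on $[h,1]$, each intermediate step reduces this radius by at most $R$. Thus $v_r\ge h$ on $B_{(r/n-n)R}$ for all $r$. Applying (2) $i$ times gives $|v_{r+i}-\theta|\le\alpha^i$ on $B_{(r/n-n-i)R}$. Take $i$ large, and then $r$ large. ∎

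## 3. Every path has few bad points

Let $U_t(x)$, $(x,t)\in\mathbb Z^d\times\mathbb Z$, be independent uniform variables on $[0,1]$, and let $\mathcal F_t=\sigma(U_r:r\le t)$. For $s\in\mathbb Z$ define

$$\xi^s_t\equiv\theta\quad(t\le s),\qquad \xi^s_t(x)=1\{U_t(x)<\varphi(K\xi^s_{t-1}(x))\}\quad(t>s).\tag{3}$$

For every $t$, including $t\le s$, the variables $\xi^s_t(x)$ are conditionally independent given $\mathcal F_{t-1}$, with means $\varphi(K\xi^s_{t-1}(x))$.

The following definitions depend on an integer $N\ge2$ and on $\varepsilon\in(0,\theta/2]$. A *box* is a product of integer intervals. A point $(x,t)$ is **good** for an array $\omega$ if

$$\Big|\sum_{y\in A}(\omega_r(y)-\theta)\Big|\le\varepsilon V\quad\text{for all boxes }A\subset B_{NR}(x)\text{ and all }t-N\le r\le t.\tag{4}$$

Otherwise it is **bad**. The point $(x,t)$ is **$m$-regular** if every path $(x_k,t-k)_{0\le k<m}$ with $x_0=x$ and $\|x_{k+1}-x_k\|\le R$ contains fewer than $\varepsilon m$ bad points.

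**Lemma 2.** *Fix $N$ and $\varepsilon$. If $R$ is large enough, then for all $s$, $(x,t)$ and $m\ge1$,*

$$\mathbb P\big((x,t)\text{ is not }m\text{-regular for }\xi^s\big)\le e^{-m}.$$

*Proof.* Write $\xi=\xi^s$ and $u_r=K\xi_r$. Choose $T>N$ so that, in Lemma 1, $|v_r-\theta|\le\varepsilon/(2\mu N^d)$ on $B_{(N+1)R}$ for all $r\ge T-N-1$. Put $L=N+T$, and choose $\delta>0$ with $\delta(1+N^dT\mu^{T+1})\le\varepsilon/2$. These constants do not depend on $R$.

Call $(x,t)$ *flawed* if

$$\Big|\sum_{y\in A}\big(\xi_r(y)-\varphi(u_{r-1}(y))\big)\Big|>\delta V$$

for some box $A$ and time $r$ such that $A\times\{r\}$ lies in the *window* $B_{LR}(x)\times(t-T,t]$.

*Step 1: a local rule.* We claim:

$$\text{if }(x,t)\text{ is bad and not flawed, then }(x',t-T)\text{ is bad for all }x'\in B_R(x).\tag{5}$$

Shift time so that $t=T$. Suppose that $(x,T)$ is not flawed and $(x',0)$ is good. Then $u_0\ge\theta/2$ on $B_R(x')$, so Lemma 1, centred at $x'$, applies to $v_0=u_0$.

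Since there is no flaw, $|u_r-K\varphi(u_{r-1})|\le\delta$ on $B_{(L-1)R}(x)$ for $1\le r\le T$. As $\varphi$ is $\mu$-Lipschitz, induction gives $|u_r-v_r|\le\delta r\mu^r$ on $B_{(L-r)R}(x)$. Hence, for boxes $A\subset B_{NR}(x)$ and $T-N\le r\le T$,

$$\Big|\sum_{y\in A}(\xi_r(y)-\theta)\Big|\le\delta V+N^dV\mu\Big(\delta T\mu^T+\frac{\varepsilon}{2\mu N^d}\Big)\le\varepsilon V.$$

So $(x,T)$ is good, which proves (5).

*Step 2: flaws are rare.* Let $\mathbf e=(R,0,\dots,0)$. Take $k$ distinct points in a translate of the grid $\mathbb Z\mathbf e\times T\mathbb Z$, all at times at least $r_0+T$. At least $k/(2L+1)$ of them have $\mathbf e$-indices that are congruent modulo $2L+1$, and these have disjoint windows.

In each window there are at most $T(L^dV)^2$ choices of $(A,r)$. For fixed choices, apply Hoeffding's inequality and conditional independence at each time, starting with the latest. For large $R$ this gives

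$$\mathbb P(\text{all }k\text{ points are flawed}\mid\mathcal F_{r_0})\le\big(2TL^{2d}V^2e^{-2\delta^2V/L^d}\big)^{k/(2L+1)}\le p^k,\tag{6}$$

where $p=e^{-cV}$ and $c>0$ does not depend on $R$.

*Step 3: contours.* Consider routes made of the moves *down* $(0,-T)$, *up* $(-\mathbf e,T)$ and *right* $(\mathbf e,0)$. A right move is allowed only from a flawed point. We claim that from every bad point $(x,t)$ there is a route to $(x+\mathbf e,t)$ that stays at times $\le t$.

Use induction on $t$. There are no bad points with $t\le s$. If $(x,t)$ is flawed, move right. Otherwise $(x,t-T)$ and $(x+\mathbf e,t-T)$ are bad by (5). In that case move down, follow their two routes in turn, and move up. This proves the claim.

Erase the loops of such a route, and call the result a *contour* of $(x,t)$. If it has $k$ right moves, then it has $k-1$ up moves and $k-1$ down moves. It therefore visits $k\ge1$ distinct flawed points, all at times at least $t-(k-1)T$. There are at most $27^k$ such sequences of moves. By (6), the conditional probability given $\mathcal F_{t-kT}$ that $(x,t)$ has a contour with $k$ right moves is at most $(27p)^k$.

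*Step 4: many bad points.* Let $\rho=(54p)^{1/T}$, which is less than $1$ for large $R$. We show by induction on $j$ that, for any $j$ points with distinct times,

$$\mathbb P(\text{all }j\text{ points are bad})\le\rho^j.\tag{7}$$

The case $j=0$ is trivial. Otherwise let $(x,t)$ be the latest point. If it is bad, it has a contour with $k$ right moves for some $k\ge1$. At least $j-kT$ of the other points have times $\le t-kT$, and their badness is $\mathcal F_{t-kT}$-measurable. The probability in (7) is thus at most

$$\sum_{k\ge1}(27p)^k\rho^{\,j-kT}=\rho^j\sum_{k\ge1}2^{-k}=\rho^j.$$

Finally, there are at most $V^m$ paths of $m$ points from a given point, and each has $2^m$ subsets. So the probability in the lemma is at most $(2V\rho^\varepsilon)^m$. This is at most $e^{-m}$ for large $R$, because $\rho$ is exponentially small in $V$. ∎

## 4. The environment forgets its past

**Lemma 3.** *There is $\gamma>0$, independent of $R$, such that the following holds for all large $R$. The limit $\eta_t(x)=\lim_{s\to-\infty}\xi^s_t(x)$ exists almost surely and is the stationary BARW with marginal $\nu$. Lemma 2 holds for $\eta$, and*

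$$\mathbb P\big(\xi^{t-m}_t(x)\ne\eta_t(x)\big)\le3e^{-\gamma m}\qquad(m\ge1).\tag{8}$$

*Proof.* Choose $\kappa\in(0,1)$, $\varepsilon\in(0,\theta/2]$ and $\gamma\in(0,1]$ such that

$$|\varphi'|\le\kappa\text{ on }[\theta-\varepsilon,\theta+\varepsilon],\qquad \kappa^{1-2\varepsilon}\mu^{2\varepsilon}\le e^{-\gamma}.$$

We use Lemma 2 with this $\varepsilon$ and with $N=2$.

Let $s,s'\le t-m$ and $D_r=|\xi^s_r-\xi^{s'}_r|$. Put $\Lambda_r(y)=\kappa$ if both $K\xi^s_{r-1}(y)$ and $K\xi^{s'}_{r-1}(y)$ lie within $\varepsilon$ of $\theta$, and $\Lambda_r(y)=\mu$ otherwise. By (3), for $r>t-m$,

$$\mathbb E[D_r(y)\mid\mathcal F_{r-1}]=\big|\varphi(K\xi^s_{r-1}(y))-\varphi(K\xi^{s'}_{r-1}(y))\big|\le\Lambda_r(y)\,KD_{r-1}(y).$$

Define $Q_{t-m}\equiv1$ and $Q_r(y)=\Lambda_r(y)\max_{B_R(y)}Q_{r-1}$. Then $Q_r$ is $\mathcal F_{r-1}$-measurable, so

$$\mathbb E\Big[\frac{D_r(y)}{Q_r(y)}\,\Big|\,\mathcal F_{r-1}\Big]\le K\Big(\frac{D_{r-1}}{Q_{r-1}}\Big)(y).$$

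By induction, $\mathbb E[D_t(x)/Q_t(x)]\le1$.

Now $Q_t(x)$ is the largest product of the $\Lambda$'s along a path of $m$ points from $(x,t)$, and $\Lambda=\kappa$ at points that are good for both arrays. So $Q_t(x)\le e^{-\gamma m}$ whenever $(x,t)$ is $m$-regular for both arrays. Lemma 2 and Markov's inequality give

$$\mathbb P\big(\xi^s_t(x)\ne\xi^{s'}_t(x)\big)\le2e^{-m}+e^{-\gamma m}\le3e^{-\gamma m}.$$

By Borel–Cantelli, $\xi^s_t(x)$ is eventually constant as $s\to-\infty$, and (8) follows. The recursion (3) and the events in Lemma 2 each involve finitely many values. Hence the recursion and Lemma 2, for any parameters, pass to the limit.

Thus $\eta$ is a BARW and a shift-equivariant function of $U$. It is therefore stationary and ergodic in time, so its marginal is an extremal invariant law. By Lemma 2 with $m=1$, the origin is good with positive probability, and then $\eta_0\not\equiv0$. So the marginal is $\nu$. By translation invariance we also have $\mathbb P(\eta_0(0)=1)>0$. ∎

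## 5. Two lineages meet at a small exponential cost

The idea is that $n^2$ good steps bring two lineages closer by order $nR$, with a probability bounded below independently of $n$.

**Lemma 4.** *For every $b>0$ there are $N$, $\varepsilon$ and integers $m=m(\ell)$, with $\ell\le m=O(\ell)$, such that the following holds for all large $R$ and all $\ell\ge\ell_0(R)$. Let $(x,t)$ and $(x',t)$ be $m$-regular for a deterministic $\{0,1\}$-valued array $\omega$, with $\|x-x'\|\le3\ell R$. Then independent lineages from these points meet within $m$ steps with probability at least $e^{-b\ell}$.*

*Proof.* Let $c_0=\frac12\mathbb P(1<Z<2)^d$, where $Z\sim\mathcal N(0,1/3)$. By the central limit theorem, we can fix an integer $n\ge18$ such that:

- $6\log(1/c_0)<bn$;
- a sum of $N:=n^2$ independent uniform points of $[-1,1]^d$ lies in $(n,2n)^d$ with probability greater than $c_0$.

Consider the first $N$ steps of a lineage from a good point. By (4), each step from the current site $y$ lands in any given box $A\subset B_R(y)$ with probability $|A|/V+O(\varepsilon)$. Hence, as $\varepsilon\to0$ and $R\to\infty$, these steps divided by $R$ converge in law to $N$ independent uniform points of $[-1,1]^d$. This holds along any sequence of arrays and good points.

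We can therefore fix $\varepsilon<\min(\theta8^{-d},1/(8N^2))$ with the following property for all large $R$. The $N$-step displacement from a good point lies in any prescribed image of $(nR,2nR)^d$ under coordinate reflections with probability at least $c_0$.

Now take two independent lineages at good points $(y,r)$ and $(y',r)$.

**(a)** *If $\|y-y'\|>6nR$, then with probability at least $c_0^2$ their distance decreases by at least $2nR$ in $N$ steps.*

Prescribe opposite cubes for the two displacements, so that each coordinate $z_i$ of $z=y-y'$ moves in the direction of $0$ by an amount in $(2nR,4nR)$. Its new absolute value is at most $\max(|z_i|-2nR,\,4nR)\le\|z\|-2nR$.

**(b)** *If $\|y-y'\|\le6nR$, then they meet within $N$ steps with probability at least $V^{-2N}$.*

Since $6nR\le N\lfloor R/2\rfloor$, there are lattice points $y=y_0,\dots,y_N=y'$ with $\|y_{k+1}-y_k\|\le R/2$. Each ball $B_{R/4}(y_k)\subset B_{NR}(y)$ has at least $8^{-d}V$ sites. By (4), it contains an occupied site at every time in $[r-N,r]$. So the first lineage can pass through these balls in order while the second stays in $B_{R/4}(y_N)$, and both can finish at the same site. Each of these $2N$ steps has probability at least $1/V$.

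Put $J=\lceil3\ell/n\rceil$ and $m=NJ$, and divide the $m$ steps into $J$ rounds of length $N$. Call a round *clean* if both lineages start it at good points. By regularity, the number $u$ of unclean rounds is always less than $2\varepsilon NJ$.

By (a) and the Markov property, the following event has probability at least $c_0^{2J}$: every clean round that starts at distance greater than $6nR$ decreases the distance by at least $2nR$. On this event, some clean round starts at distance at most $6nR$. Otherwise the final distance divided by $R$ would be at most

$$3\ell-2n(J-u)+2Nu\le3\ell-2nJ+4Nu<3\ell-2nJ+J\le0.$$

Apply (b) at the start of the first such round. By the strong Markov property, the lineages meet with probability at least $c_0^{2J}V^{-2N}$. This exceeds $e^{-b\ell}$ for large $\ell$, by the choice of $n$. ∎

## 6. Truncating the memory

Take $\gamma$ from Lemma 3 and set

$$a=\frac{\gamma}{d+3},\qquad b=\frac a{10}.$$

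Take $N,\varepsilon,m$ from Lemma 4 for this $b$. None of these choices depends on $R$. Choose $\widetilde R_\mu>R_\mu$ so that Lemmas 2–4 apply to all $R\ge\widetilde R_\mu$, and fix such an $R$. From now on $\ell$ is large, and the constants $c,C$ and those in $O(\cdot)$ depend only on $d,\mu,R$.

Define the truncated environment by

$$\omega^\ell_t=\xi^{t-\ell}_t.$$

The configuration $\omega^\ell_t$ is a function of the layers $U_{t-\ell+1},\dots,U_t$. This function commutes with translations, and with permutations and reflections of the coordinates. Let $Y$ be the lineage in $\omega^\ell$ from $(0,0)$, and put

$$S_k=\big(U_{-k-j}(Y_k+\cdot)\big)_{0\le j\le\ell}.$$

The state $S_k$ determines the law of the step $Y_{k+1}-Y_k$. To obtain $S_{k+1}$, we recentre $S_k$, drop its top layer, and add an independent layer of uniform variables at the bottom. Hence the law of $(S_{k+1},Y_{k+1}-Y_k)$ given $(S_i,Y_i)_{i\le k}$ depends only on $S_k$.

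Let $\Pi$ be the transition kernel of $S$. Let $\mathbf P_\zeta$ be the law of $(S,Y)$ when the layers $U_0,\dots,U_{-\ell}$ are frozen so that $S_0=\zeta$.

**Lemma 5.** *Let $H=\ell+1+m$ and $q=\frac12e^{-b\ell}$. For all states $\zeta,\zeta'$ and all $z\in B_1$, there is a coupling of $(S,Y)\sim\mathbf P_\zeta$ and $(S',Y')\sim\mathbf P_{\zeta'}$ under which*

$$S_H=S'_H\quad\text{and}\quad Y_H=z+Y'_H$$

*with probability at least $q$.*

*Proof.* Translate the second lineage and its frozen layers by $z$, so that its position is $z+Y'_k$. Give both systems the same unfrozen layers $U_t$, $t\le-\ell-1$. Their environments then coincide at all times $t\le-\ell-1$.

Run the lineages independently given the layers, until they first meet at a step $k\ge\ell+1$. From then on move them together. Their states agree from that step on.

After $\ell+1$ steps both lineages lie in $B_{3\ell R/2}$. Consider the event that all points of $B_{3\ell R/2}\times\{-\ell-1\}$ are $m$-regular for $\omega^\ell$. It involves $O(\ell^{d+1})$ values of $\omega^\ell$, all determined by unfrozen layers. By (8) and Lemma 2 for $\eta$, it fails with probability at most

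$$C\ell^{d+1}e^{-\gamma\ell}+C\ell^de^{-m}\le\tfrac12.$$

On this event, Lemma 4 applies wherever the two lineages are after $\ell+1$ steps. ∎

## 7. Proof of the theorem

Let $\tau=e^{a\ell/8}$. Then $H/q\le\tau$ for large $\ell$.

**Step 1: a martingale.** By Lemma 5 with $z=0$, the kernel $\Pi^H$ contracts total variation distance by a factor $1-q$. So $\Pi$ has a unique invariant law $\pi$. For bounded measurable $f$, the function $Gf=\sum_{k\ge0}(\Pi^kf-\pi f)$ satisfies

$$Gf-\Pi Gf=f-\pi f,\qquad\|Gf\|_\infty\le2\tau\|f\|_\infty.\tag{9}$$

By uniqueness, $\pi$ is invariant under permutations and reflections of the coordinates. The drift $f(\zeta)=\mathbf E_\zeta Y_1$ therefore has $\pi f=0$. By (9),

$$M_k=Y_k+Gf(S_k)-Gf(S_0)$$

is a martingale for every initial law. With $|\cdot|$ the Euclidean norm,

$$|M_k-Y_k|\le C\tau,\qquad|M_{k+1}-M_k|\le C\tau.\tag{10}$$

Let $\Gamma(\zeta)=\mathbf E_\zeta[M_1M_1^{\mathsf T}]$. By the same symmetries, $\pi\Gamma=\sigma_\ell^2I$ for some $\sigma_\ell\ge0$. Since $\langle M\rangle_k=\sum_{j<k}\Gamma(S_j)$, applying (9) to $\Gamma$ gives

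$$\langle M\rangle_k-k\sigma_\ell^2I=\sum_{j<k}\big(G\Gamma(S_{j+1})-\Pi G\Gamma(S_j)\big)+G\Gamma(S_0)-G\Gamma(S_k).$$

The sum is a martingale, and $\|G\Gamma\|_\infty\le C\tau^3$. Hence, for every initial law and every $k\ge1$,

$$\mathbf E\big|\langle M\rangle_k-k\sigma_\ell^2I\big|^2\le C\tau^6k,\qquad\mathbf E|M_k|^2=d\sigma_\ell^2k+O(\tau^3).\tag{11}$$

**Step 2: a lower bound on $\sigma_\ell$.** Apply Lemma 5 with $\zeta'=\zeta$ and $z=(1,0,\dots,0)$. With probability at least $q$, the $Gf$ terms cancel and $M_H-M'_H=z$. So

$$q\le\mathbf E|M_H-M'_H|^2\le4\,\mathbf E_\zeta|M_H|^2.$$

Integrating against $\pi$ gives $q\le4d\sigma_\ell^2H$. Therefore

$$\sigma_\ell\ge c\,\tau^{-1/2}=c\,e^{-a\ell/16}.\tag{12}$$

**Step 3: removing the truncation.** From now on, consider $Y$ under $\mathbb P(\,\cdot\mid\omega_0^\ell(0)=1)$. The conditioning event is determined by $S_0$, so it only changes the initial law, and Step 1 applies.

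The first $k$ steps of a lineage from $(0,0)$, and the conditioning, involve only the values of the array on $B_{kR}\times[-k,0]$. Since $\mathbb P(\eta_0(0)=1)>0$, (8) gives

$$d_{\mathrm{TV}}\big((X_j)_{j\le k},(Y_j)_{j\le k}\big)\le Ck^{d+1}e^{-\gamma\ell},\tag{13}$$

where $X$ is taken under $\mathbb P_0$.

For $k\le e^{a\ell}$, the second moments of $X_k$ and $Y_k$ thus differ by at most $Ck^{d+3}e^{-\gamma\ell}\le C$. Combining this with (10) and (11) gives

$$\big(\mathbb E_0|X_k|^2\big)^{1/2}=\sigma_\ell\sqrt{dk}+O(e^{3a\ell/16})\qquad(1\le k\le e^{a\ell}).\tag{14}$$

The left side does not depend on $\ell$. Take $k=\lfloor e^{a\ell}\rfloor$ and compare (14) for $\ell$ and $\ell+1$. This gives $|\sigma_{\ell+1}-\sigma_\ell|\le Ce^{-5a\ell/16}$, so $\sigma_\ell$ converges to a finite limit $\sigma$. By (12), for large $\ell$,

$$\sigma\ge c\,e^{-a\ell/16}-Ce^{-5a\ell/16}>0.$$

**Step 4: the invariance principle.** Given $n$, take $\ell=\lceil a^{-1}\log n\rceil$. Then $\tau\le Cn^{1/8}$ and $e^{-\gamma\ell}\le n^{-d-3}$.

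By (10), the increments of $M$ are $o(\sqrt n)$. By (11), for each fixed $t$,

$$\mathbf E\Big|\frac{\langle M\rangle_{\lfloor nt\rfloor}}n-\frac{\lfloor nt\rfloor}n\sigma_\ell^2I\Big|^2\le Ct\,n^{-1/4}\to0.$$

Since $\sigma_\ell\to\sigma$, the martingale invariance principle shows that $(M_{\lfloor nt\rfloor}/\sqrt n)_{t\ge0}$ converges in law to $\sigma W$. By (10), the same holds for $Y$. For $k=\lceil nt\rceil$ with any fixed $t>0$, the bound (13) tends to $0$. So the same convergence holds for $X$ under $\mathbb P_0$. This proves part 2.

**Step 5: the law of large numbers.** With the same $\ell$ and with $k=n$, (14) gives $\mathbb E_0|X_n|^2\le Cn$. Hence $\sum_j\mathbb E_0|X_{j^2}/j^2|^2<\infty$, and $X_{j^2}/j^2\to0$ almost surely. The steps of $X$ are bounded, so $X_k/k\to0$ holds $\mathbb P_0$-almost surely. Conditioning on $\eta$ gives part 1. ∎
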